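\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}

\title[Homomorphisms, the Grothendieck property and the Efimov problem]{On algebraic convergence of homomorphisms, the Grothendieck property and the Efimov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a measure algebra adds a non-trivial convergent sequence to the Stone space of a Boolean algebra $\A$ if and only if some algebraically convergent sequence of homomorphisms induces measures on $\A$ which do not converge weakly. Hence no such sequence is added if $\A$ has the positive Grothendieck property. This answers a question of Borodulin-Nadzieja and Sobota and extends a theorem of Dow and Fremlin. We then determine which ground model Stone spaces are Efimov after adding $\kappa=\kappa^\omega\ge\omega_2$ random reals. Finally, we show that measures cannot be replaced here by continuous submeasures: there is a Maharam algebra which adds a non-trivial convergent sequence to every infinite ground model Stone space.
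\end{abstract}

\maketitle

\section{Introduction}

A compact space without non-trivial convergent sequences may acquire one when the universe is enlarged by forcing. It is useful to know when this happens, because a space which stays free of such sequences while the continuum grows above its weight becomes an \emph{Efimov space}: an infinite compact space containing neither a non-trivial convergent sequence nor a copy of $\beta\omega$. Whether Efimov spaces exist in ZFC is an old problem (see \cite{KK} for a recent account). In this paper we study Stone spaces of ground model Boolean algebras in random extensions.

Let $\M_\kappa$ be the measure algebra of $2^\kappa$, and let $\Hom(\A,\M_\kappa)$ be the set of homomorphisms from a Boolean algebra $\A$ into it. Dow and Fremlin \cite{DF} proved that $\M_\kappa$ adds no non-trivial convergent sequence to a compact F-space. Borodulin-Nadzieja and Sobota \cite[Theorem 8.2]{BNS} showed that the Stone space $St(\A)$ has no such sequence in the extension if and only if every pointwise algebraically convergent sequence in $\Hom(\A,\M_\kappa)$ converges uniformly. They asked whether this holds whenever $\A$ has the Grothendieck property, or just the positive Grothendieck property \cite[Question 9.6]{BNS}. One cannot argue by preserving the Grothendieck property, since Sobota and Zdomskyy \cite{SZ} later proved that a random real destroys it for every infinite algebra.

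Our main result, Theorem \ref{main}, strengthens the characterization from \cite{BNS}. Instead of uniform convergence of the homomorphisms, it is enough to verify weak convergence of the scalar measures which they induce. Both versions of the question therefore have a positive answer (Corollary \ref{groth}). The argument works for arbitrary compact spaces (Theorem \ref{compact}). It also applies to sequences of measures (Theorem \ref{atoms}), where it extends a result obtained in \cite{SZ} for $\sigma$-complete algebras and supports of bounded size.

In \cite[Corollary 8.3]{BNS} copies of $\beta\omega$ are excluded by assuming that $|\A|<\kappa$. We replace this by a necessary and sufficient condition. If $\kappa=\kappa^\omega\ge\omega_2$ and $\A$ is infinite, then $St(\A)$ is Efimov in the extension exactly when $\A$ satisfies the conditions of Theorem \ref{main} and all measures on $\A$ have Maharam type less than $\kappa$ (Theorem \ref{efimov}).

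Next we examine the limits of these results. The positive Grothendieck property is not necessary, and the conditions of Theorem \ref{main} really depend on $\kappa$. They fail for all infinite algebras of size less than $\mathfrak b$, and for all infinite old algebras once a dominating real is added (Proposition \ref{small}). Thus a dominating real destroys the Grothendieck property, which answers a question from \cite{SZ}. The same construction gives the bound $\mathfrak z\ge\min\{\mathfrak b,\operatorname{cov}(\mathcal N)\}$, where $\mathfrak z$ is the least weight of an infinite compact space without non-trivial convergent sequences.

Our last result concerns the forcing notion. Algebraic and uniform convergence make sense for homomorphisms into any Maharam algebra, and these algebras are ccc and $\omega^\omega$-bounding, like $\M_\kappa$. Nevertheless, by modifying Talagrand's submeasure \cite{Tal}, we obtain a Maharam algebra which adds a non-trivial convergent sequence to \emph{every} infinite ground model Stone space (Theorem \ref{maharam}). It follows that $\mathfrak d<\mathfrak z$ is consistent. The closest earlier result known to us is due to Brian and Dow \cite{BD}. They proved the consistency of $\mathfrak d<\mathfrak s(\mathbb R)$, where the splitting number of the reals $\mathfrak s(\mathbb R)$ is an upper bound for $\mathfrak z$ whenever it is less than $\aleph_\omega$.

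\medskip

Section \ref{sec-ack} lists the ideas we borrow, and Section \ref{sec-not} fixes the notation. In Section \ref{sec-names} we separate new ultrafilters by old antichains. Section \ref{sec-efimov} contains the two characterizations, and Section \ref{sec-ex} the examples. The Maharam algebra is built in Section \ref{sec-mah}. We end with some questions.

\section{Acknowledgements}\label{sec-ack}

Separating names for points by a ground model antichain, that is, the case $\rho_n=0$ of Proposition \ref{antichain}, is in substance the method of \cite{DF}. Randomly chosen open sets are used for a similar purpose in \cite{BD}. The free set argument in Proposition \ref{indep} follows Plebanek \cite{Ple}. Homomorphisms given by flipping a coordinate appear in \cite{BNS}, and pointwise but not uniformly convergent sequences on arbitrary infinite algebras in \cite{BNC}. Section \ref{sec-mah} follows the scheme of \cite{Tal}, including the ideas of Roberts and Farah presented there; we indicate the changes in that section.

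\section{Notations and terminology}\label{sec-not}

Compact spaces are Hausdorff. A sequence is \emph{non-trivial} if its terms are pairwise distinct. We identify elements of $\A$ with clopen subsets of $St(\A)$. The cardinal $\kappa$ is always infinite, $\lambda$ is the standard measure on $2^\kappa$ and on $\M_\kappa$, and $\M=\M_\omega$. By $\C$ we denote the algebra of clopen subsets of $2^\omega$, and by $\C_J$ the subalgebra of sets depending only on coordinates in $J\subseteq\omega$. The \emph{flip} $\sigma_n\colon2^\omega\to2^\omega$ changes the $n$-th coordinate. It acts on $\C$ and on $\M$.

\subsection{Measures}
A \emph{measure} on $\A$ is finite, non-negative and finitely additive, and a \emph{signed measure} is a difference of two measures. We identify them with their Radon extensions to $St(\A)$. The \emph{Maharam type} of a measure $\mu$ is the density of $\A$ in the pseudometric $\mu(A\triangle B)$. A bounded sequence of signed measures converges weak* if and only if it converges on each element of $\A$.

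The algebra $\A$ has the \emph{Grothendieck property} if all weak* convergent sequences of signed measures on it converge weakly. The \emph{positive Grothendieck property} requires this only for non-negative measures, and is strictly weaker \cite{KS}. We use the following consequence of the Nikodym convergence theorem, see \cite[Chapter VII]{Die}.

\begin{fact}\label{nik}
If signed Radon measures $\mu_k$ on a compact space converge weakly and the Borel sets $B_k$ are pairwise disjoint, then $\mu_k(B_k)\to0$.
\end{fact}

\subsection{Homomorphisms}
Let $\B$ be a complete Boolean algebra. Following \cite{BNS}, a sequence $(\varphi_n)$ in $\Hom(\A,\B)$ converges to $\varphi$ \emph{pointwise algebraically} if
\[\bigwedge_N\bigvee_{n\ge N}\big(\varphi_n(A)\triangle\varphi(A)\big)=0\quad\text{for all }A\in\A.\]
For $\B=\M_\kappa$, it converges \emph{uniformly} if $\sup_A\lambda(\varphi_n(A)\triangle\varphi(A))\to0$. It converges \emph{pointwise Borel metric} if $\lambda(f_n^{-1}[B]\triangle f^{-1}[B])\to0$ for every Borel $B\subseteq St(\A)$, where $f_n,f\colon St(\M_\kappa)\to St(\A)$ are the dual maps.

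Homomorphisms into $\B$ correspond to $\B$-names for ultrafilters by the formula $\varphi(A)=\bv{A\in\dot x}$. Computing Boolean values shows that pointwise algebraic convergence corresponds to forced convergence of the ultrafilters, cf.\ \cite[Proposition 7.3]{BNS}.

\subsection{Random extensions}
We write $V[G]$ for an $\M_\kappa$-generic extension of $V$. By homogeneity, a statement with parameters from $V$ which is forced by some condition is forced by $1$. Names for reals are measurable functions on $2^\kappa$, and forced convergence of reals is convergence almost everywhere. If $\dot r$ is such a function, bounded on a condition $p$, we put
\[E_p\dot r=\frac1{\lambda(p)}\int_p\dot r\,d\lambda.\]
If $p$ forces that $\dot\mu$ is a signed measure on $\A$ of norm at most $1$, then $A\mapsto E_p\dot\mu(A)$ is such a signed measure in $V$. It is non-negative if $\dot\mu$ is forced to be so.

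\section{Forcing names and ground model antichains}\label{sec-names}

Fix a Boolean algebra $\A\in V$. The aim of this section is the following theorem.

\begin{thm}\label{atoms}
Assume that $\A$ has the Grothendieck property in $V$. In $V[G]$, let $(\mu_n)$ be a weak* convergent sequence of signed measures on $\A$. Then for each $\eps>0$ the set
\[\big\{x\in St(\A)\colon\ |\mu_n(\{x\})|\ge\eps\text{ for some }n\big\}\]
is finite. If the $\mu_n$ are non-negative, then the positive Grothendieck property suffices.
\end{thm}

For Dirac measures this says that there are no non-trivial convergent sequences. The proof has two steps: we isolate the atoms by an old antichain, and then we average over the generic filter.

\begin{prop}\label{antichain}
In $V[G]$, let $(x_n)$ be a non-trivial sequence in $St(\A)$, let $\rho_n$ be measures with $\|\rho_n\|\le1$ and $\rho_n(\{x_n\})=0$, and let $\delta>0$. Then there is an antichain $(A_k)_{k\in\omega}\in V$ in $\A$ such that for every $k$ there is $n$ with $A_k\in x_n$ and $\rho_n(A_k)<\delta$.
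\end{prop}

\begin{proof}
We may take $\delta$ rational. Let $p_0$ force the assumptions, and let $\dot x$ name an accumulation point of $(\dot x_n)$. Call $A\in\A$ \emph{good} if $A\notin x$ and there is $n$ with $A\in x_n$ and $\rho_n(A)<\delta$.

\smallskip
\emph{Claim.} If $p\le p_0$ forces $C\in\dot x$ and $\eta>0$, then there is $A\le C$ such that $\lambda(p\setminus\bv{A\text{ is good}})\le\eta$.
\smallskip

Choose $t\in(0,1)$ and then $L\in\omega$ so that $t+(1-t)^L+2t/\delta\le\eta/2$. Take names $\dot n_0<\dots<\dot n_{L-1}$ such that $p\Vdash C\in\dot x_{\dot n_i}$ for $i<L$. For a finite partition $\mathcal P$ of $C$, let $q_{\mathcal P}$ be the meet of $p$ and the Boolean value of the statement
\[\text{the points $x_{n_i}$ lie in distinct cells $P_i\in\mathcal P$, and $\rho_{n_i}(P_i)<\delta/2$ for $i<L$.}\]
The elements $q_{\mathcal P}$ increase under refinement, and their supremum is $p$. Fix $\mathcal P$ with $\lambda(p\setminus q_{\mathcal P})\le\eta/2$.

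Select each cell of $\mathcal P$ independently with probability $t$, and let $A$ be the join of the selected cells. We estimate the probability that $A$ is not good in a fixed extension with $q_{\mathcal P}\in G$. The cell containing $x$ is selected with probability $t$. With probability $(1-t)^L$ no $P_i$ is selected. Now condition on the event that $i$ is the least index for which $P_i$ is selected. Every cell other than $P_i$ is then selected with probability at most $t$, so the expectation of $\rho_{n_i}(A\setminus P_i)$ is at most $t$. By Markov's inequality, $\rho_{n_i}(A)\ge\delta$ has conditional probability at most $2t/\delta$.

Thus $q_{\mathcal P}$ forces that $A$ fails to be good with probability at most $\eta/2$. Integrating over $q_{\mathcal P}$, we see that the mean of $\lambda(q_{\mathcal P}\setminus\bv{A\text{ is good}})$ over the finitely many values of $A$ is at most $\eta/2$. One of these values satisfies the Claim.

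\smallskip
Put $C_0=1$. Given $p_k$ forcing $C_k\in\dot x$, apply the Claim with $\eta=2^{-k-2}\lambda(p_0)$ to get $A_k\le C_k$. Put $p_{k+1}=p_k\wedge\bv{A_k\text{ is good}}$ and $C_{k+1}=C_k\setminus A_k$. Then $\bigwedge_kp_k$ has measure at least $\lambda(p_0)/2$ and forces that $(A_k)$ is as required. The proposition follows by density.
\end{proof}

Since the $A_k$ are disjoint, the indices $n$ obtained for different $k$ are distinct. In particular, they tend to infinity.

\begin{proof}[\textbf{Proof of Theorem \ref{atoms}}]
Suppose that the set is infinite. The sequence $(\mu_n)$ is bounded, so we may assume that $\|\mu_n\|\le1$ and that $\eps$ is rational. Each $\mu_n$ contributes only finitely many points to the set. After passing to a subsequence, and changing signs if necessary, we have distinct points $x_n$ with $\mu_n(\{x_n\})\ge\eps$.

Apply Proposition \ref{antichain} to $\rho_n=|\mu_n-\mu_n(\{x_n\})\delta_{x_n}|$ and $\delta=\eps/2$. We get an antichain $(A_k)\in V$ and indices $n_k\to\infty$ with $\mu_{n_k}(A_k)\ge\eps/2$. Let $p$ force all this, and define in $V$
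\[\bar\mu_k(A)=E_p\dot\mu_{\dot n_k}(A).\]
By dominated convergence, $(\bar\mu_k)$ converges on each element of $\A$, and hence weak*. Since $\bar\mu_k(A_k)\ge\eps/2$, it does not converge weakly. If the $\mu_n$ are non-negative, we may let $p$ force this too, and then the $\bar\mu_k$ are non-negative. In both cases we have a contradiction.
\end{proof}

\section{The Efimov problem}\label{sec-efimov}

\subsection{Convergent sequences}
The equivalence of the first two conditions below is the theorem of Borodulin-Nadzieja and Sobota.

\begin{thm}\label{main}
For a Boolean algebra $\A$ and an infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\M_\kappa$ forces that $St(\A)$ has no non-trivial convergent sequences;
\item every pointwise algebraically convergent sequence $(\varphi_n)$ in $\Hom(\A,\M_\kappa)$ converges uniformly;
\item every such sequence converges pointwise Borel metric;
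\item for every such sequence the measures $\lambda\circ\varphi_n$ converge weakly;
\item for no such sequence is there an antichain $(A_n)$ in $\A$ with $\varphi_n(A_n)=1$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are given by Theorem 8.2, Corollary 4.7 and Corollary 5.2 of \cite{BNS}, respectively. Fact \ref{nik} gives (4)$\Rightarrow$(5).

Suppose that (1) fails. Apply Proposition \ref{antichain}, with $\rho_n=0$, to a non-trivial convergent sequence. We obtain an antichain $(A_k)\in V$ and a condition forcing that there is a convergent sequence $(y_k)$ with $A_k\in y_k$ for all $k$. By homogeneity, $1$ forces the same. Choose names $\dot y_k$ witnessing this. The homomorphisms $\varphi_k(A)=\bv{A\in\dot y_k}$ converge pointwise algebraically and satisfy $\varphi_k(A_k)=1$. So (5) fails.
\end{proof}

Let us call $\A$ \emph{$\kappa$-resistant} if it satisfies these conditions. As $\M_\theta$ is a complete subalgebra of $\M_\kappa$ for $\theta\le\kappa$, the property becomes stronger as $\kappa$ grows.

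\begin{cor}\label{groth}
If $\A$ has the positive Grothendieck property, then it is $\kappa$-resistant for all $\kappa$. In particular, pointwise algebraic convergence in $\Hom(\A,\M_\kappa)$ implies uniform convergence.
\end{cor}

\begin{proof}
If $(\varphi_n)$ converges pointwise algebraically, then $(\lambda\circ\varphi_n)$ converges weak*, and so weakly. Thus (4) holds.
\end{proof}

Zero-dimensionality is not needed for the topological conclusion. Compact F-spaces satisfy the assumption of the next theorem by a result of Seever \cite{See}, so it contains the theorem of Dow and Fremlin on F-spaces.

\begin{thm}\label{compact}
In $V$, let $K\subseteq[0,1]^I$ be a compact space on which all weak* convergent sequences of Radon probability measures converge weakly. Then in $V[G]$ the closure $\widetilde K$ of $K$ in $[0,1]^I$ has no non-trivial convergent sequences.
\end{thm}

\begin{proof}
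Suppose that $(y_n)$ is such a sequence. By the ccc, there is a countable set $J\subseteq I$ in $V$ such that the projection $\pi$ onto $[0,1]^J$ separates its terms. The old Borel subsets of $[0,1]^J$ whose reinterpretations contain $\pi(y_n)$ form an ultrafilter on the old Borel algebra, and these ultrafilters are distinct. By Proposition \ref{antichain}, there are a disjoint sequence $(B_k)\in V$ of Borel sets, a condition $p$ and names $\dot z_k$ such that $p$ forces that $(\dot z_k)$ converges in $\widetilde K$ and $\pi(\dot z_k)\in B_k$.

Every $f\in C(K)$ from $V$ is uniformly continuous, so it has a unique continuous extension $\tilde f$ to $\widetilde K$. In $V$, the functionals $f\mapsto E_p\tilde f(\dot z_k)$ define Radon probability measures $\mu_k$ on $K$. They converge weak* by dominated convergence. View $\pi(\dot z_k)$ as a random variable with values in $[0,1]^J$. Its distribution conditional on $p$ is the image of $\mu_k$ under $\pi$, since the two agree on continuous functions. Hence $\mu_k(K\cap\pi^{-1}[B_k])=1$ for all $k$, contrary to Fact \ref{nik}.
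\end{proof}

\subsection{Copies of $\beta\omega$}

\begin{thm}\label{efimov}
Let $\kappa=\kappa^\omega\ge\omega_2$ and let $\A\in V$ be infinite. Then $St(\A)$ is an Efimov space in $V[G]$ if and only if, in $V$, the algebra $\A$ is $\kappa$-resistant and every measure on $\A$ has Maharam type less than $\kappa$.
\end{thm}

For example, let $\kappa=\kappa^\omega>\mathfrak c$. The theorem applies to the countable--cocountable algebra on a set of any size. This algebra is $\sigma$-complete, and so has the Grothendieck property. Its measures have type at most $\mathfrak c$, as one sees by taking a countable set of maximal measure.

\begin{prop}\label{indep}
Let $\kappa\ge\omega_2$ have uncountable cofinality. Then $\A$ contains an independent family of size $\kappa$ in $V[G]$ if and only if it carries a measure of Maharam type at least $\kappa$ in $V$.
\end{prop}

\begin{proof}
Let $\dot X$ name an independent family of size $\kappa$. Extending the product measure from the free algebra generated by $\dot X$, we get a name $\dot\mu$ for a probability measure on $\A$ such that distinct members of $\dot X$ are at distance $1/2$. Put $p_A=\bv{A\in\dot X}$. Since $\operatorname{cf}\kappa>\omega$, there are $\eps>0$ and $S\subseteq\A$ of size $\kappa$ with $\lambda(p_A)\ge\eps$ for $A\in S$. The measure $\bar\mu=E_1\dot\mu$ satisfies
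\[\bar\mu(A\triangle B)\ge\lambda(p_A\wedge p_B)/2\quad\text{for }A\ne B.\]
Among infinitely many sets of measure at least $\eps$, some two meet in measure at least $\eps^2/2$. So an open $\bar\mu$-ball of radius $\eps^2/8$ contains only finitely many members of $S$, and $\bar\mu$ has type at least $\kappa$.

Conversely, suppose that $\A$ carries a measure of type at least $\kappa$. By Maharam's theorem, one of the countably many homogeneous components of its measure algebra has type $\tau\ge\kappa$. This gives $\varphi\in\Hom(\A,\M_\tau)$ with metrically dense range. For $\xi<\kappa$ choose $A_\xi\in\A$ and a set $B_\xi\subseteq2^\tau$ representing $\varphi(A_\xi)$, depending on a countable set $I_\xi$ of coordinates, such that
\[\lambda\big(B_\xi\triangle\{z\colon z(\xi)=1\}\big)<1/4.\]
Let $Z_\xi$ consist of those $z$ which lie in $B_\xi$ after setting $z(\xi)=1$, and outside $B_\xi$ after setting $z(\xi)=0$. Then $\lambda(Z_\xi)>1/2$.

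As $\kappa\ge\omega_2$, Hajnal's free set theorem \cite{Haj} provides $Y\subseteq\kappa$ of size $\kappa$ such that $\eta\notin I_\xi$ for distinct $\xi,\eta\in Y$. For $\xi\in Y$ the set $Z_\xi$ does not depend on the coordinates in $Y$. Let $F\subseteq Y$ be finite with $\lambda(\bigcap_{\xi\in F}Z_\xi)>0$. Prescribing the coordinates in $F$ within this intersection shows that each of the $2^{|F|}$ cells determined by $(B_\xi)_{\xi\in F}$ has positive measure. Hence $(A_\xi)_{\xi\in F}$ is independent.

The sets $Z_\xi$ together depend on at most $\kappa$ coordinates, so we may treat them as conditions in $\M_\kappa$. Then $Y_G=\{\xi\in Y\colon Z_\xi\in G\}$ indexes an independent family. If $1$ forced $|Y_G|<\kappa$, then by the ccc and $\operatorname{cf}\kappa>\omega$ it would force $Y_G$ to lie in a fixed old set of size less than $\kappa$. This is impossible, since $Z_\xi\Vdash\xi\in Y_G$ for each $\xi\in Y$. Homogeneity finishes the proof.
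\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{efimov}}]
In $V[G]$ we have $\mathfrak c=\kappa$. The space $St(\A)$ contains $\beta\omega$ if and only if $\A$ maps onto $\mathcal P(\omega)$. By Sikorski's extension theorem, this happens if and only if $\A$ has an independent family of size $\mathfrak c$. Now apply Proposition \ref{indep} and Theorem \ref{main}.
\end{proof}

\section{Examples of resistant and non-resistant algebras}\label{sec-ex}

In the first two examples we use the following instance of Corollary \ref{groth}.
\begin{itemize}
\item[($\dagger$)] If the restriction of $\A$ to $D\in\A$ is complete in $V$, then in $V[G]$ a non-trivial convergent sequence has only finitely many terms in $D$.
\end{itemize}

\subsection{A resistant algebra without the positive Grothendieck property}

Let $\A$ consist of the subsets of $\omega$ of asymptotic density $0$ or $1$. The uniform probability measures on the intervals $[2^n,2^{n+1})$ converge weak*, but not weakly.

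\begin{prop}
The algebra $\A$ is $\kappa$-resistant for every $\kappa$.
\end{prop}

\begin{proof}
Otherwise, by Theorem \ref{main}(5), there are an antichain $(A_k)$ and a name for a convergent sequence $(\dot x_k)$ with $A_k\in\dot x_k$. Omitting at most one term, we may assume that each $A_k$ has density $0$. There is a set $D_0$ of density $0$ such that all the sets $F_k=A_k\setminus D_0$ are finite. By ($\dagger$), it is forced that for almost all $k$ the ultrafilter $\dot x_k$ is principal and given by a point of $F_k$.

Form a random set $D$ by including the points of $\bigcup_kF_k$ independently, those of $F_k$ with probability $1/(k+1)$. By the strong law of large numbers, $D$ has density $0$ almost surely. By the second Borel--Cantelli lemma, $D$ almost surely contains infinitely many terms of any fixed sequence which picks a point from almost every $F_k$. Fubini's theorem now gives $D\in V$ of density $0$ which is forced to belong to infinitely many $\dot x_k$. This contradicts ($\dagger$).
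\end{proof}

\subsection{An algebra which is $\theta$-resistant exactly for $\theta<\kappa$}

For $B=(B_n)\in(\M_\kappa)^\omega$ put $m(B)=\sum_n\lambda(B_n)$. Let $\A_\kappa$ consist of the elements with $m(B)<\infty$ and their complements.

\begin{prop}
For infinite $\theta$, the algebra $\A_\kappa$ is $\theta$-resistant if and only if $\theta<\kappa$.
\end{prop}

\begin{proof}
The coordinate projections $\A_\kappa\to\M_\kappa$ converge pointwise algebraically by the Borel--Cantelli lemma, and they violate (5). This settles the case $\theta\ge\kappa$.

Let $\theta<\kappa$ and suppose that $\varphi_k\in\Hom(\A_\kappa,\M_\theta)$ and $(A_k)$ violate (5). We may assume that $m(A_k)<\infty$ for all $k$. The measure $\mu_k=\lambda\circ\varphi_k$ has type at most $\theta$. We claim that its lattice infimum with the restriction of $m$ to $A_k$ is zero. Otherwise the Radon--Nikodym theorem, applied to this infimum, gives $\mu_k\ge\eps m$ below some non-zero element, for some $\eps>0$. Then $\mu_k$ has type at least $\kappa$, which is false.

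Hence there are $D_k\le A_k$ with $m(D_k)<2^{-k}$ and $\mu_k(D_k)>1/2$. For $D=\bigvee_kD_k$ we have $m(D)<\infty$ and $\lambda(\bigwedge_N\bigvee_{k\ge N}\varphi_k(D))\ge1/2$. This contradicts ($\dagger$).
\end{proof}

\subsection{Small algebras and dominating reals}

\begin{prop}\label{small}
Let $\A$ be infinite. Assume that $|\A|<\mathfrak b$, or that $\A$ belongs to an inner model of ZFC over which there is a dominating real. Then $\A$ is not $\omega$-resistant. Consequently, it does not have the positive Grothendieck property.
\end{prop}

\begin{proof}
In the second case, this paragraph is carried out in the inner model. If $\A$ contains no copy of $\C$, then $St(\A)$ is scattered and has a non-trivial convergent sequence, which stays convergent in every extension. So let $\C\subseteq\A$. By Sikorski's theorem, the natural embedding $\C\to\M$ extends to $\varphi\in\Hom(\A,\M)$. For $A\in\A$ choose $g_A\in\omega^\omega$ such that $\varphi(A)$ is within $2^{-k}$ of an element of $\C_{[0,g_A(k))}$ for every $k$.

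Let $d$ be a strictly increasing function eventually dominating each $g_A$. For every $A$ and almost all $k$ we have
\begin{equation}\label{sum}
\lambda\big(\sigma_{d(k)}\varphi(A)\triangle\varphi(A)\big)\le2^{1-k}.
\end{equation}
By the Borel--Cantelli lemma, $\sigma_{d(k)}\circ\varphi$ converges to $\varphi$ pointwise algebraically. The sets $\{z\colon z(d(k))=0\}$ show that the convergence is not uniform. The last assertion follows from Corollary \ref{groth}.
\end{proof}

To prove that $\mathfrak z>\theta$ for an infinite cardinal $\theta$, it is enough to check the following.
\begin{itemize}
\item[($\ddagger$)] If $\C\subseteq\A$ and $|\A|\le\theta$, then $St(\A)$ has a convergent sequence whose terms have pairwise distinct restrictions to $\C$.
\end{itemize}
Indeed, a non-scattered compact space of weight at most $\theta$ has a closed subspace $K$ which maps onto $2^\omega$. In turn, $K$ is a continuous image of some $St(\A)$ with $|\A|\le\theta$. The composition of the two maps embeds $\C$ in $\A$, and the sequence from ($\ddagger$) has a non-trivial image in $K$.

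\begin{cor}
$\mathfrak z\ge\min\{\mathfrak b,\operatorname{cov}(\mathcal N)\}$.
\end{cor}

\begin{proof}
Let $\C\subseteq\A$ and $|\A|<\min\{\mathfrak b,\operatorname{cov}(\mathcal N)\}$. Take $\varphi$ and $d$ as above. Choose Borel representatives $B_A$ of $\varphi(A)$, with $B_C=C$ for $C\in\C$. For $z$ outside a union of $|\A|$ null sets, $x(z)=\{A\colon z\in B_A\}$ is an ultrafilter. Pick $z$ outside these sets, their flips, and the sets $\limsup_k(B_A\triangle\sigma_{d(k)}B_A)$, which are null by \eqref{sum}. Then $x(\sigma_{d(k)}z)\to x(z)$, as required in ($\ddagger$).
\end{proof}

If $\kappa\ge\omega_2$, then in $V[G]$ we have $\operatorname{non}(\mathcal N)=\omega_1<\operatorname{cov}(\mathcal N)$, while $\mathfrak b$ is unchanged. By \cite{BD}, $\mathfrak b=\operatorname{non}(\mathcal N)=\omega_1$ implies $\mathfrak z=\omega_1$. So $\mathfrak z=\omega_1$ holds in $V[G]$ if and only if $\mathfrak b=\omega_1$ holds in $V$. This is the exact assumption needed in \cite[Theorem 1.1]{DF}, where CH is used.

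\section{Homomorphisms into Maharam algebras}\label{sec-mah}

A \emph{submeasure} is a monotone subadditive function vanishing at $0$. It is \emph{exhaustive} if it tends to $0$ along every disjoint sequence. A \emph{Maharam algebra} is a complete Boolean algebra with a finite strictly positive submeasure $\nu$ such that $\nu(B_n)\to0$ whenever $B_n$ decreases to $0$. Such algebras are ccc and $\omega^\omega$-bounding. The metric completion of an algebra with a finite strictly positive exhaustive submeasure is a Maharam algebra. See \cite[\S393]{Fre} for these facts. Uniform convergence of homomorphisms is defined with $\nu$ in place of $\lambda$.

\begin{thm}\label{maharam}
There is a Maharam algebra $\B$ of size $\mathfrak c$ such that, for every infinite Boolean algebra $\A$:
\begin{enumerate}
\item $\B$ forces that $St(\A)$ has a non-trivial convergent sequence;
\item some sequence in $\Hom(\A,\B)$ converges pointwise algebraically but not uniformly.
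\end{enumerate}
\end{thm}

We derive this from a maximal inequality for flips. Write $T=2^\omega$. For $B\in\C$ let $B^+=B\cup\bigcup_n\sigma_nB$. This set is clopen, since $\sigma_nB=B$ for large $n$.

\begin{thm}\label{subm}
There is a strictly positive exhaustive submeasure $\nu\colon\C\to[0,1]$ which is invariant under flips and satisfies $\nu(B^+)\le2\nu(B)$ for all $B\in\C$.
\end{thm}

In \cite{Tal} a set is declared small if it misses large holes on many consecutive intervals of coordinates, and each hole may depend on all the earlier coordinates. We make two changes. Our holes depend only on their own intervals, and a point of a small set may lie in a few of them. The maximal inequality is then immediate. However, there are fewer small sets of the first kind, so exhaustivity needs a new step, Lemma \ref{hole}. The other lemmas adapt arguments from \cite{Tal}. All intervals below are non-empty intervals in $\omega$.

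\subsection{The construction}
For $k\in\omega$ put
\[\alpha_k=2^{-k-2},\qquad N_k=2^{2k+16+(k+4)/\alpha_k}.\]
Fix $h\in\omega$. By downward induction on $k\le h$ we define a family $\mathcal P_{k,h}$ of \emph{patterns}. Each pattern $P$ has a weight $w(P)$ and determines a clopen set $X(P)$. A family $F$ of patterns has weight $w(F)=\sum_{P\in F}w(P)$ and \emph{covers} the subsets of $\bigcup_{P\in F}X(P)$. For $B\in\C$ we let
\[\psi_{k,h}(B)=\inf\{w(F)\colon F\subseteq\mathcal P_{k,h}\text{ is finite and covers }B\}\in[0,\infty].\]

Start with $\mathcal P_{h,h}=\emptyset$. For $k<h$, a \emph{pattern of level $k$} consists of
\begin{itemize}
\item an integer $r\ge1$;
\item finite intervals $J_0<\dots<J_{n-1}$, where $0\le n<N_k$;
\item sets $H_i\in\C_{J_i}$ with $\psi_{k+1,h}(H_i)>1$, called its \emph{holes}.
\end{itemize}
For such a pattern put
\[X(P)=\big\{z\colon|\{i<n\colon z\in H_i\}|<r\big\},\qquad w(P)=2^{-k}r\Big(\frac{N_k}{n+1}\Big)^{\alpha_k}.\]
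The family $\mathcal P_{k,h}$ consists of the patterns of levels $k,\dots,h-1$.

Each $\psi_{k,h}$ is a submeasure, possibly taking the value $\infty$, and $\psi_{k,h}\le\psi_{k+1,h}$. By downward induction, each is invariant under flips. A flip affects membership in at most one hole of a pattern. So $X(P)^+$ is covered by the pattern obtained from $P$ by replacing $r$ with $r+1$. Therefore
\begin{equation}\label{plus}
\psi_{k,h}(B^+)\le2\psi_{k,h}(B).
\end{equation}

Let $P$ have level $j$ and $n$ holes. By the choice of $N_j$,
\begin{equation}\label{long}
w(P)\le16\quad\text{implies}\quad n\ge2^{2j+15}.
\end{equation}
If $P'$ is obtained from $P$ by keeping only $n'$ of its holes, then $X(P)\subseteq X(P')$, and
\begin{equation}\label{restr}
n'+1\ge(n+1)/u\quad\text{implies}\quad w(P')\le u^{\alpha_j}w(P).
\end{equation}

\subsection{The lower estimate}
For $B\in\C$ and $s\in2^m$, let $B^s\in\C_{[m,\omega)}$ be the set of points which lie in $B$ after their first $m$ coordinates are replaced by $s$. Given a submeasure $\psi$, a \emph{$\psi$-gate} on a finite interval $[m,b)$ is a set $\Gamma\in\C_{[0,b)}$ with $\psi(\Gamma^s)>1$ for all $s\in2^m$. Every hole of a pattern of level $k$ is a $\psi_{k+1,h}$-gate on its interval.

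\begin{lem}\label{escape}
Let $k\le h$, $t\ge1$ and $L=128t$. Let $F\subseteq\mathcal P_{k,h}$ be finite, with $w(F)\le16$ and $4^{\alpha_k}w(F)<\psi_{k,h}(T)$. For $a<L$ and $l<t$, let $\Gamma_{a,l}$ be a $\psi_{k,h}$-gate on $J_{a,l}$. Assume that these intervals are pairwise disjoint and that each $W_a=\bigcup_{l<t}J_{a,l}$ can be written as a union of at most $2^{k+4}$ intervals. Then for some $a<L$ the set $\bigcap_{l<t}\Gamma_{a,l}$ is not covered by $F$.
\end{lem}

\begin{proof}
Let $F_a$ consist of those $P\in F$ for which at least half of the intervals of $P$ have their left endpoint in $W_a$. A pattern belongs to at most two of these families. So we can fix $a$ with $w(F_a)\le32/L=1/(4t)$.

Let $P\in F_a$ have $n$ holes. For some $l<t$, at least $n/(2t)$ of its intervals begin in $J_{a,l}$. All of them, except possibly the last, are contained in $J_{a,l}$. Assign $P$ to this $l$, and form $P'$ by keeping the holes whose intervals lie in $J_{a,l}$. Then $n'+1\ge(n+1)/(4t)$, so $w(P')\le4t\,w(P)$ by \eqref{restr}. Let $Y_l$ be the union of the sets $X(P')$ over the patterns assigned to $l$. We have $Y_l\in\C_{J_{a,l}}$ and $\psi_{k,h}(Y_l)\le1$.

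Now let $P\in F\setminus F_a$ have $n$ holes. Form $P'$ by keeping the holes whose intervals miss $W_a$. An interval which begins outside $W_a$ and meets $W_a$ contains the first point of a component of $W_a$. Hence $n'\ge n/2-2^{k+4}\ge n/4$ by \eqref{long}, and $w(P')\le4^{\alpha_k}w(P)$. The union $Y$ of these sets $X(P')$ does not depend on the coordinates in $W_a$. Moreover, $\psi_{k,h}(Y)\le4^{\alpha_k}w(F)<\psi_{k,h}(T)$, so $Y\ne T$.

Take $z\notin Y$ and modify it on the intervals $J_{a,l}$, going from left to right. When we reach $J_{a,l}$, let $s$ be the part of the current point below this interval. The set $\Gamma_{a,l}^s\setminus Y_l$ is non-empty and belongs to $\C_{J_{a,l}}$. Change the coordinates in $J_{a,l}$ so as to enter it. Later changes do not affect membership in $\Gamma_{a,l}$ or $Y_l$. The final point lies in every $\Gamma_{a,l}$ and outside $Y\cup\bigcup_lY_l$, so it is not covered by $F$.
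\end{proof}

\begin{lem}\label{lower}
$\psi_{k,h}(T)\ge8$ for all $k\le h$.
\end{lem}

\begin{proof}
Put $c_0=8$ and $c_{k+1}=4^{\alpha_{k+1}}c_k$, so that $8\le c_k\le16$. We show by downward induction that $\psi_{k,h}(T)\ge c_k$. For $k=h$ the value is $\infty$.

Let $k<h$ and let $F\subseteq\mathcal P_{k,h}$ be finite with $w(F)<c_k$. Let $F'$ consist of its members of level greater than $k$. Then
\[4^{\alpha_{k+1}}w(F')<c_{k+1}\le\psi_{k+1,h}(T).\]
If $F=F'$, it follows that $F$ does not cover $T$. Otherwise list the members of $F\setminus F'$ as $P_0,\dots,P_{t-1}$, repeating a pattern with parameter $r$ exactly $r$ times. Then $t\le2^kw(F)\le2^{k+4}$. Put $L=128t$. By \eqref{long}, each $P_l$ has at least $Lt$ holes.

We select $L$ intervals from each $P_l$ so that all $Lt$ selected intervals are pairwise disjoint. This is Roberts's selection argument. Among the lists not yet treated, take one whose first $L$ remaining intervals end earliest, and select those intervals. Delete the first $L$ remaining intervals from each other untreated list, and repeat.

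Denote the intervals selected from $P_l$ by $J_{a,l}$, $a<L$, and the corresponding holes by $\Gamma_{a,l}$. Apply Lemma \ref{escape} to $k+1$ and $F'$. We get a point not covered by $F'$ which, for each pattern in $F\setminus F'$ with parameter $r$, lies in at least $r$ of its holes. This point is not covered by $F$.
\end{proof}

\subsection{Exhaustivity}
Fix a non-principal ultrafilter $\mathcal U$ on $\omega$ and put
\[\nu_k(B)=\lim_{h\to\mathcal U}\psi_{k,h}(B)\in[0,\infty].\]
The $\nu_k$ are flip-invariant submeasures satisfying \eqref{plus}, with $\nu_k\le\nu_{k+1}$ and $\nu_k(T)\ge8$.

In the next three lemmas, $(E_i)$ is a disjoint sequence in $\C$, $k,m\in\omega$ and $\eta>0$. We write $\Sigma_m$ for the group of size $2^m$ generated by the flips $\sigma_n$, $n<m$.

\begin{lem}\label{tail}
If all $E_i$ belong to $\C_{[m,\omega)}$, then there is $H\in\C_{[m,\omega)}$ with $\nu_k(H)>1$ and $\limsup_i\nu_k(E_i\cap H)\le\eta$.
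\end{lem}

\begin{proof}
If $\nu_k(E_0\cup\dots\cup E_i)>1$ for some $i$, let $H$ be this union. Otherwise the sets
\[U_i=\{h\ge\max(k,i)\colon\psi_{k,h}(E_0\cup\dots\cup E_i)<2\}\]
belong to $\mathcal U$, decrease, and have empty intersection. For $h\in U_i\setminus U_{i+1}$ choose a finite $F_h\subseteq\mathcal P_{k,h}$ of weight less than $2$ covering $E_0\cup\dots\cup E_i$.

For $P\in F_h$ with $n$ holes, let $n_d$ be the number of its intervals contained in $[0,d)$. Let $d(P)$ be the least $d$ with $n_d+1\ge(n+1)/2$. Form $P'$ by keeping the holes whose intervals lie in $[0,d(P))$, and put
\[C^h_d=\bigcup\{X(P')\colon P\in F_h,\ d(P)=d\}\in\C_{[0,d)}.\]
By \eqref{restr}, $\sum_d\psi_{k,h}(C^h_d)\le4$. Since $\C_{[0,d)}$ is finite, there is $C_d$ with $C^h_d=C_d$ for $\mathcal U$-almost all $h$. Passing to the limit in finite partial sums gives $\sum_d\nu_k(C_d)\le4$.

We claim that if $E_i\in\C_{[0,e)}$, then $E_i\subseteq\bigcup_{d\le e}C_d$. Suppose that $z\in E_i$ lies outside this union. Take $h\in U_i$ with $C^h_d=C_d$ for all $d\le e$. For each $P\in F_h$ with $d(P)>e$, keep only the holes whose intervals lie in $[e,\omega)$. Their number $n'$ satisfies $n'+1\ge n-n_e>(n+1)/2$. The resulting patterns have total weight at most $4$, so by Lemma \ref{lower} they leave some point $z'$ uncovered. The point which agrees with $z$ below $e$ and with $z'$ from $e$ on lies in $E_i$ and is not covered by $F_h$. This contradiction proves the claim.

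Choose $d_0$ with $\sum_{d>d_0}\nu_k(C_d)\le2^{-m}\eta$, and put $C=\bigcup_{d\le d_0}C_d$. Then $\nu_k(C)\le4$, and $\nu_k(E_i\setminus C)\le2^{-m}\eta$ for every $i$ by the claim. Let
\[H=\bigcup_{\tau\in\Sigma_m}\tau[T\setminus C]\in\C_{[m,\omega)}.\]
Then $\nu_k(H)\ge4$. Also $E_i\cap H=\bigcup_{\tau\in\Sigma_m}\tau[E_i\setminus C]$, so $\nu_k(E_i\cap H)\le\eta$.
\end{proof}

\begin{lem}\label{gate}
There are $b>m$ and a $\nu_k$-gate $\Gamma$ on $[m,b)$ such that $\limsup_i\nu_k(E_i\cap\Gamma)\le\eta$.
\end{lem}

\begin{proof}
For each $s\in2^m$, apply Lemma \ref{tail} to the disjoint sequence $(E_i^s)$ and to $2^{-m}\eta$, obtaining $H_s$. Let $\Gamma$ be the clopen set with $\Gamma^s=H_s$ for all $s$. Then $E_i\cap\Gamma\subseteq\bigcup_s(E_i^s\cap H_s)$, and any sufficiently large $b$ works.
\end{proof}

It remains to remove the dependence of the gate on the first $m$ coordinates. The point is that Lemma \ref{escape} puts no bound on $t$ when each $W_a$ is a single interval.

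\begin{lem}\label{hole}
There is $H\in\C_{[m,\omega)}$ such that $\nu_k(H)>1$ and $\limsup_i\nu_k(E_i\cap H)\le\eta$.
\end{lem}

\begin{proof}
Put $t=2^m$ and $L=128t$, and write $\Sigma_m=\{\tau_l\colon l<t\}$. Apply Lemma \ref{gate} successively $Lt$ times, with $\eta/(Lt)$ in place of $\eta$. We get $\nu_k$-gates $\Gamma_{a,l}$ on adjacent intervals $J_{a,l}$, which start at $m$ and are ordered lexicographically by $(a,l)\in L\times t$. Thus each $W_a=\bigcup_lJ_{a,l}$ is an interval. Let
\[\Gamma=\bigcup_{a,l}\Gamma_{a,l},\qquad H=\bigcap_{l<t}\tau_l\Gamma.\]
The set $H$ is $\Sigma_m$-invariant, so $H\in\C_{[m,\omega)}$. Since $H\subseteq\Gamma$, we have $\limsup_i\nu_k(E_i\cap H)\le\eta$.

The map $\tau_l$ only permutes the sections of $\Gamma_{a,l}$, so $\tau_l\Gamma_{a,l}$ is again a $\nu_k$-gate on $J_{a,l}$. For $\mathcal U$-almost all $h$, all these sets are $\psi_{k,h}$-gates, as only finitely many strict inequalities are involved. For each $a$ we have $\bigcap_l\tau_l\Gamma_{a,l}\subseteq H$. By Lemmas \ref{escape} and \ref{lower}, for such $h$ no finite subfamily of $\mathcal P_{k,h}$ of weight at most $2$ covers $H$. Hence $\nu_k(H)\ge2$.
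\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{subm}}]
Let $\nu=\min(\nu_0,1)$. It is flip-invariant, $\nu(T)=1$, and $\nu(B^+)\le2\nu(B)$. It is strictly positive, because for large $m$ the $\Sigma_m$-translates of a given non-empty clopen set cover $T$.

Let $(E_i)$ be disjoint, $k\in\omega$ and $\eta>0$. Apply Lemma \ref{hole} repeatedly, with $k+1$ in place of $k$. We obtain sets $H_j$, $j<N_k-1$, depending on successive finite intervals, such that $\nu_{k+1}(H_j)>1$ and $\limsup_i\nu_{k+1}(E_i\cap H_j)\le\eta$. For $\mathcal U$-almost all $h$ they are the holes of a pattern of level $k$ with $r=1$, whose weight is $2^{-k}$. Hence $\nu_0(T\setminus\bigcup_jH_j)\le2^{-k}$. As $\nu_0\le\nu_{k+1}$, it follows that
\[\limsup_i\nu(E_i)\le2^{-k}+N_k\eta.\]
Letting $\eta\to0$ and then $k\to\infty$, we conclude that $\nu$ is exhaustive.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{maharam}}]
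Let $(\B,\nu)$ be the metric completion of $(\C,\nu)$. The flips extend to isometric automorphisms of $\B$. For $D\in\B$ we have
\[\nu\Big(D\vee\bigvee_n\sigma_nD\Big)\le2\nu(D).\]
For finite joins this follows from the density of $\C$, and then for the full join from the continuity of $\nu$. Given $B\in\B$ and $\eps>0$, take $N$ and $C\in\C_{[0,N)}$ such that $D=B\triangle C$ satisfies $\nu(D)<\eps$. For $n\ge N$ we have $\sigma_nB\triangle B=\sigma_nD\triangle D$. Hence
\[\nu\Big(\bigvee_{n\ge N}(\sigma_nB\triangle B)\Big)<2\eps.\]
So $(\sigma_n)$ converges pointwise algebraically to the identity of $\B$.

If $St(\A)$ is scattered, then it already has a non-trivial convergent sequence, and the corresponding two-valued homomorphisms witness (2). Otherwise we may assume that $\C\subseteq\A$. Extend the inclusion $\C\to\B$ to $\varphi\in\Hom(\A,\B)$. Then $\sigma_n\circ\varphi$ converges to $\varphi$ pointwise algebraically. The convergence is not uniform, as the two homomorphisms take complementary values at $\{z\colon z(n)=0\}$. The corresponding ultrafilters are forced to converge. Their restrictions to $\C$ are the flips of a single point of $2^\omega$, and so are pairwise distinct.
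\end{proof}

\begin{cor}
It is consistent that $\mathfrak d=\omega_1<\mathfrak z=\mathfrak c=\omega_2$.
\end{cor}

\begin{proof}
Over a model of GCH, take a countable support iteration of length $\omega_2$ whose iterands are the algebras $\B$ constructed in the intermediate models. They are proper, $\omega^\omega$-bounding and of size $\omega_1$. By the standard iteration theorems \cite[Chapters III and VI]{She}, cardinals are preserved and the final model satisfies $\mathfrak d=\omega_1$ and $\mathfrak c=\omega_2$. Moreover, every algebra $\A\supseteq\C$ of size at most $\omega_1$ is isomorphic over $\C$ to one in an intermediate model. The next iterand adds a sequence as in ($\ddagger$), and this sequence remains convergent. Hence $\mathfrak z>\omega_1$. Finally, $\beta\omega$ shows that $\mathfrak z\le\mathfrak c$.
\end{proof}

\section{Open questions and problems}

For the algebra of Theorem \ref{maharam}, conditions (1) and (2) of Theorem \ref{main} both fail for every infinite $\A$. So it does not separate them.

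\begin{que}
Are conditions (1) and (2) of Theorem \ref{main} equivalent for every Maharam algebra in place of $\M_\kappa$?
\end{que}

\begin{que}
Does Talagrand's original algebra add a non-trivial convergent sequence to the Stone space of the ground model $\mathcal P(\omega)$?
\end{que}

By Proposition \ref{small}, an infinite $\omega$-resistant algebra has size at least $\max\{\mathfrak b,\mathfrak z\}$.

\begin{que}
Is this bound always attained?
\end{que}

\end{document}
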